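\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\G{{\Gamma}}
\def\g{{\gamma}}
\def\bs{\backslash}
\def\Acal{{\mathcal A}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Mint{\dot{\Mcal}}
\def\Xint{\dot{X}}
\def\Dint{\dot{\DD}}
\def\Tint{\dot{T}}
\def\Omint{\dot{\Omega}}
\def\Pt{\tilde{P}}
\newcommand\proj{\operatorname{Proj}}
\newcommand\spec{\operatorname{Spec}}
\newcommand\sym{\operatorname{Sym}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\Orth{\operatorname{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The period map for cubic fourfolds via the discriminant}
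\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Voisin, Looijenga and Laza that the
period map identifies the moduli space of cubic fourfolds with simple
singularities with the complement of an arrangement divisor in a locally
symmetric variety. We prove the algebraic form of the theorem first: the
invariants of cubic forms in six variables are the automorphic forms with poles
along the arrangement. A Borcherds product reduces this to the discriminant,
where it follows from the theory of K3 surfaces of degree six and the maximum
principle. No classification of semistable cubics is needed.
\end{abstract}
\maketitle

\section*{Introduction}
The lines through the node of a nodal cubic fourfold are parameterized by a K3
surface of degree six, and the Hodge structure of that surface determines the
period point of the fourfold. So there is a divisor in the moduli space of cubic
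fourfolds on which the period map is classical. On the whole moduli space, its
injectivity is a theorem of Claire Voisin \cite{voisin}, who worked outwards from
another divisor related to K3 surfaces, that of the cubics containing a plane.
Its image was predicted by Brendan Hassett \cite{hassett} and determined by Eduard
Looijenga \cite{looijenga} and Radu Laza \cite{laza2}. Looijenga also reproved
injectivity, and expressed the result as an isomorphism between an algebra of
invariants and an algebra of meromorphic automorphic forms.

Both determinations of the image start from the classification of semistable
cubic fourfolds by Mutsumi Yokoyama \cite{yokoyama} and Laza \cite{laza}, and then
study the periods near the most singular of these. Injectivity has since received
other proofs, by way of hyperk\"ahler manifolds or derived categories
\cite{charles,hr,blms}. With such methods Arend Bayer and Giovanni Mongardi also
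recovered the image of the smooth cubics, away from the divisor of those that
contain a plane \cite[Prop.~B.12]{debarre}.

Our purpose is to show that the full theorem can be read off from the singular
cubics. The idea is as follows. The algebra $A$ of automorphic forms embeds in the
algebra $R$ of invariants, and it contains the discriminant $\Delta$, because
$\Delta$ is a Borcherds product. Whether $R$ is finite over $A$, and of what
degree, can therefore be decided on the hypersurface $\Delta=0$. There,
finiteness comes from the surjectivity of the K3 period map and an elementary
estimate, and the degree is one by the Torelli theorem for K3 surfaces. So $A=R$,
and both the injectivity and the image of the period map follow.

Apart from Griffiths' general theory of periods, we use the classical theorems on
K3 surfaces, the Baily--Borel theorem, Borcherds' form of weight $12$ and, for the
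stability of cubics with simple singularities, inversion of adjunction. We do not
use Voisin's theorem, the classification of semistable cubics or of cusps, the
secant variety of the Veronese surface, or the deformation theory of simple
elliptic singularities. The only degeneration whose periods we examine is a single
node. On the other hand, we do not obtain the description of the boundary strata
that accompanies the theorem in \cite{looijenga,laza2}.

Several of the ideas have a history. To determine an algebra of modular forms by
restricting to the zero divisor of a distinguished form is an old method, see for
instance Freitag \cite{freitag}. Our distinguished form is an instance of a
construction of Borcherds, Katzarkov, Pantev and Shepherd-Barron \cite{bkps}, and
the relation among divisors that it expresses is known (see \cite[\S 4]{bhk}). Our
estimate is a pseudoconcavity argument in the spirit of Andreotti and Grauert
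\cite{ag}. It takes the place of the Koecher principle for arrangement
complements, which Looijenga derived from his compactifications \cite{arr} and
Wang and Williams reproved by restriction to hyperplanes \cite{ww}.

\medskip
The paper is arranged as follows. Section 1 introduces the lattice and proves the
one fact about its short vectors that we need. Section 2 supplies the automorphic
forms, and in Section 3 we set up the period map and state the theorem.

Section 4 contains the estimate. In Section 5 we translate the theory of K3
surfaces of degree six into statements about singular cubics.

The theorem is proved in Section 6, except for the stability of cubics with simple
singularities. That is known, but we give a short proof in Section 7 so as to be
independent of the classification.

\section{The lattice and its short vectors}
The primitive cohomology of a smooth cubic fourfold is isometric to the lattice
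$\Lambda_o:=2E_8\perp 2U\perp A_2$ of signature $(20,2)$. The group
$\Lambda_o^*/\Lambda_o$ has order $3$, and $v\cdot v$ lies in $2\ZZ$ for
$v\in\Lambda_o$ and in $\frac23+2\ZZ$ for $v\in\Lambda_o^*-\Lambda_o$. Let $\G$ be
the group of isometries of $\Lambda_o$ that act trivially on
$\Lambda_o^*/\Lambda_o$. As in \cite{looijenga}, a vector $v\in\Lambda_o^*$ is a
\emph{long root} if $v\cdot v=2$ and a \emph{short root} if $v\cdot v=\frac23$.

The long roots form one $\G$-orbit, by Eichler's criterion. We fix a long root
$\beta$ in the summand $A_2$. Its orthogonal complement is
\[
L=2E_8\perp 2U\perp \ZZ h,\qquad h\cdot h=6,
\]
and $h/3$ is a short root. Up to the sign of the form, $L$ is the primitive lattice
of a K3 surface of degree six. The stabilizer $\G_\beta$ acts on $L$ as a subgroup
of finite index of $\Orth(L)$. Since $L^*=L+\ZZ h/6$, we have
\begin{equation}\label{eq:torsion}
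\{e\in L^*: 3e\in L\}=L+\ZZ h/3\subset\Lambda_o^*.
\end{equation}

The following $\G$-invariant set will be used throughout:
\[
\Sigma:=\{v\in\Lambda_o^*-\{0\} : v\cdot v\le \tfrac23\}.
\]
Its elements of positive norm are the short roots. Given a negative definite plane
$E\subset\Lambda_o\otimes\RR$, write $v=v_++v_-$ with $v_-\in E$ and $v_+\perp E$,
and put $|v_\pm|:=|v_\pm\cdot v_\pm|^{1/2}$. Then
\[
v\cdot v=|v_+|^2-|v_-|^2,\qquad |v\cdot v'|\le |v_+||v'_+|+|v_-||v'_-|.
\]
We call $v\in\Sigma$ \emph{small} (for $E$) if $|v_-|\le\frac14$. The next lemma is
a quantitative form of Looijenga's observation that a positive definite lattice
spanned by short roots has rank at most two.

\begin{lemma}\label{lemma:small}
For every $E$, the small vectors span a subspace of dimension at most $5$.
\end{lemma}
\begin{proof}
Let $I$ be the span of the isotropic $e\in\Lambda_o$ with $|e_-|\le\frac12$. Two
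such vectors have an integral product of absolute value at most $\frac12$. So $I$
is isotropic and $\dim I\le 2$.

A small vector has norm at least $-\frac1{16}$. It is therefore either an isotropic
vector of $\Lambda_o$, which then lies in $I$, or a short root. After changing
signs, we need only consider the small short roots in one coset of $\Lambda_o$. For
two of these, $r\cdot r'\in\frac23+\ZZ$ and $|r\cdot r'|\le\frac23+\frac18$, so that
$r\cdot r'$ is $\frac23$ or $-\frac13$. In the first case $r-r'$ is isotropic and
lies in $I$. So if four of them were distinct modulo $I$, their sum $s$ would have
$s\cdot s=\frac83-4<-1$. This contradicts $|s_-|\le 1$.
\end{proof}

\section{The arrangement and its automorphic forms}
Consider the cone
\[
\Omega:=\{\omega\in\Lambda_o\otimes\CC:\ \omega\cdot\omega=0,\
\omega\cdot\bar\omega<0\}
\]
and put $\DD:=\Omega/\CC^\times$ and $X:=\G\bs\DD$. The two components of $\DD$ are
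exchanged by the element of $\G$ that is $-1$ on one summand $U$ and $1$ on the
other summands. The hyperplanes orthogonal to the roots, the \emph{mirrors}, are
locally finite on $\Omega$. Removing the mirrors of the short roots gives open
subsets $\Omint$, $\Dint$ and $\Xint=\G\bs\Dint$. A subscript $\beta$ denotes the
intersection with the mirror of $\beta$.

For $\omega\in\Omega$ we put $\|\omega\|^2:=-\frac12\omega\cdot\bar\omega$. The real
and imaginary parts of $\omega$ are orthogonal and have norm $-\|\omega\|^2$. We
apply the notation of Section 1 to the plane that they span. Then
\begin{equation}\label{eq:majorant}
|v_-|=\frac{|v\cdot\omega|}{\|\omega\|},\qquad
Q_\omega(v):=|v_+|^2+|v_-|^2=v\cdot v+2\,\frac{|v\cdot\omega|^2}{\|\omega\|^2},
\end{equation}
and $Q_\omega$ is a positive definite form that depends only on $[\omega]\in\DD$.

Let $\Acal(k)$ be the $k$th power of the tautological line bundle on $\DD$. Then
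$A_k:=H^0(\Dint,\Acal(k))^\G$ is the space of $\G$-invariant holomorphic functions
on $\Omint$ that are homogeneous of degree $-k$. We call these \emph{forms of weight
$k$}, and say that a form is \emph{regular} if it is holomorphic on all of $\Omega$.
The algebra $A:=\oplus_k A_k$ is a domain, since $\Xint$ is connected. The
Baily--Borel type compactification of $\Xint$ is characterized in \cite{looijenga}
by
\[
\Xint^{bb}=\proj A,
\]
and we take this as its definition (see also Remark \ref{rem:bb}). We do not assume
that $A$ is finitely generated; that will come out of the proof.

We need three sources of forms. For the first, in the formulation on the cone, see
also \cite[\S 2]{arr}.

\begin{theorem}[Baily--Borel \cite{bb}]\label{thm:bb}
The regular forms separate the $\G$-orbits in $\Omega$. For some $k>0$, those of
weight $k$ have no common zero and embed $X$ as a quasi-projective variety.
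\end{theorem}

\begin{proposition}[Borcherds \cite{borcherds}, see \cite{bkps}]\label{prop:phi}
There is a regular form $\Phi$ of weight $96$ whose zero set is the union of the
mirrors of all the roots, long and short.
\end{proposition}
\begin{proof}
An embedding $A_2\subset E_8$ makes $\Lambda_o$ the orthogonal complement of $E_6$
in $3E_8\perp 2U$. On a component of the cone attached to the latter lattice,
Borcherds constructed a holomorphic form of weight $12$ that is invariant up to sign
under the isometries preserving that component. Its zeros are simple, and are the
hyperplanes orthogonal to the vectors of norm $2$. Divide it by the $36$ linear
forms given by the positive roots of $E_6$ and restrict. This gives a form of weight
$48$ on a component of $\Omega$. Elements of $\G$ extend by the identity on $E_6$,
so its square extends to a $\G$-invariant function $\Phi$ on $\Omega$.

The zeros of $\Phi$ are the hyperplanes $v^\perp$, where $v\in\Lambda_o^*$ has
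positive norm and is the projection of a vector of norm $2$. Such a $v$ is a root.
Every long root occurs. So does every short root, since both nontrivial cosets of
$E_6$ in $E_6^*$ contain vectors of norm $\frac43$.
\end{proof}

The third source is a generating function for Poincar\'e series of the kind used in
\cite{arr}.

\begin{lemma}\label{lemma:theta}
The product
\[
\theta(\omega):=\prod_{v\in\Sigma}\bigl(1-(v\cdot\omega)^{-24}\bigr)
\]
defines a $\G$-invariant holomorphic function on $\Omint$, and
$\theta(\omega/t)=1+\sum_{k>0}\theta_k(\omega)t^k$ with $\theta_k\in A_k$.
\end{lemma}
\begin{proof}
If $v\in\Sigma$ is orthogonal to $\omega\in\Omega$, then it has positive norm and is
a short root. So each factor is holomorphic on $\Omint$. Fix a Euclidean norm
$|\ |$ on $\Lambda_o\otimes\RR$. For $\omega$ in a compact set,
\eqref{eq:majorant} gives a $c>0$ such that $|v\cdot\omega|\ge c|v|$ for all but
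finitely many $v\in\Sigma$. As $24$ exceeds the rank of $\Lambda_o$, the product for
$\theta(\omega/t)$ converges locally uniformly in $(\omega,t)\in\Omint\times\CC$.
Now expand in $t$.
\end{proof}

\section{The period map}
Let $V=\CC^6$, with volume form $\mu$. Let $T:=\sym^3V^*$ and
$R:=\CC[T]^{\SL(V)}$. Since $-1\in\SL(V)$, the forms $F$ and $-F$ are in the same
orbit, and $R$ lives in even degrees. The singular cubics are the zeros of the
discriminant $\Delta\in R$, an irreducible polynomial of degree $6\cdot2^5=192$. We
write $T^\circ$, $T^1$ and $\Tint$ for the sets of $F\in T$ whose hypersurface
$Y_F\subset\PP(V)$ is respectively smooth, has one node and no other singularity,
or has at most simple ($A$, $D$, $E$) singularities. The set $T^1$ is smooth, open
and dense in $\{\Delta=0\}$. So the Zariski open set $\Tint$ has a complement of
codimension at least two, and \emph{every holomorphic function on $\Tint$ extends to
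$T$}. We put $\Mint:=\GL(V)\bs\Tint$.

For $F\in T^\circ$, the Griffiths residue $\omega_F$ of $\mu/F^2$ spans
$H^{3,1}(Y_F)$. A marking of the cohomology makes it an element of $\Omega$, well
defined up to $\G$. We get an $\SL(V)$-invariant holomorphic map
\[
\Pt:T^\circ\to\G\bs\Omega,\qquad \Pt(tF)=t^{-2}\Pt(F),
\]
which lifts the period map $P:T^\circ\to X$. By the local Torelli theorem
\cite{griffiths}, the image of $P$ is open. The local monodromy at a point of
$\Tint$ is finite. So on a finite normal cover of a neighborhood of that point, the
marked period map extends to a holomorphic map to $\DD$ \cite{griffiths3}. This
defines $P$ on $\Tint$, and hence on $\Mint$.

\begin{lemma}\label{lemma:extend}
The map $\Pt$ extends to a holomorphic map $\Tint\to\G\bs\Omega$. It sends $T^1$ to
the image of $\Omega_\beta$.
\end{lemma}
\begin{proof}
On a cover as above, $\omega_F$ is a section of the pull-back of $\Acal(1)$, defined
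where $\Delta\ne0$. We must show that it extends without zeros. By normality it is
enough to do this in codimension one, so near a point $F_0\in T^1$.

Near the node, the rational form whose residue is $\omega_F$ can be written as
$u\,dz/(z_1^2+\dots+z_5^2-\tau)^2$, where $u$ is a unit and $\tau=\tau(F)$ is a
local equation of $T^1$. The vanishing cycle is a long root, which we may take to be
$\beta$. The integral of $u\,dz/d(\sum z_i^2)$ over the vanishing sphere in
$\sum z_i^2=s$ is $s^{3/2}$ times a unit. Up to a constant, the period over $\beta$
is its $s$-derivative at $s=\tau$, hence $\tau^{1/2}$ times a unit. A class
orthogonal to $\beta$ is represented by a cycle that stays away from the node, so
its period is holomorphic at $F_0$. Thus
\[
\omega_F=\omega'_F+\tau^{1/2}c(F)\beta,
\]
with $\omega'_F\in L\otimes\CC$ holomorphic and $c$ a unit. The function
$\omega'_F\cdot\omega'_F=-2\tau c^2$ vanishes only to first order at $F_0$, and so
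$\omega'_{F_0}\ne0$.
\end{proof}

Here is the result that we want to prove.

\begin{theorem}[Voisin, Looijenga, Laza]\label{thm:main}
Cubic fourfolds with at most simple singularities are stable, and $P:\Mint\to X$ is
an isomorphism onto the open subset $\Xint$. Under this isomorphism the automorphic
line bundle corresponds to $\Ocal_{\Mint}(2)$, and pull-back along $\Pt$ is an
isomorphism of $\CC$-algebras
\[
\oplus_k H^0(\Dint,\Acal(k))^\G\longrightarrow\CC[\sym^3V^*]^{\SL(V)}
\]
that doubles degrees. On taking $\proj$, the map $P$ extends to an isomorphism from
the GIT compactification of $\Mint$ onto $\Xint^{bb}$.
\end{theorem}

\section{A maximum principle on the mirror}
This section involves no algebraic geometry. Consider the set
\[
K:=\{\omega\in\Omega_\beta:\ |v\cdot\omega|\ge1\text{ for all }v\in\Sigma\}.
\]
It is $\G_\beta$-invariant, closed in $\Omega_\beta$ and contained in
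$\Omint_\beta$. Let $K_0\subset K$ be the part where $\|\omega\|\le 8$.

\begin{lemma}\label{lemma:compact}
The set $K_0$ is compact modulo $\G_\beta$.
\end{lemma}
\begin{proof}
Let $\omega\in K_0$ and $0\ne v\in L$. If $v\cdot v\neq0$, then
$Q_\omega(v)\ge|v\cdot v|\ge2$. Otherwise $v\in\Sigma$, and
$Q_\omega(v)\ge\frac1{32}$ by \eqref{eq:majorant}. The determinant of $Q_\omega$ on
$L$ is $6$. By Hermite's reduction theorem, $L$ therefore has a basis on which
$Q_\omega$ is bounded by a constant independent of $\omega$. The integral form on
$L$ has only finitely many Gram matrices on such bases, so these bases fall into
finitely many orbits of $\Orth(L)$, and hence of $\G_\beta$.

After moving $\omega$ by $\G_\beta$, we may thus assume that $Q_\omega$ is uniformly
bounded on a fixed basis of $L$. This confines $[\omega]$ to a compact subset of
$\DD_\beta$. For a fixed $v\in\Sigma\cap L$ we have
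$1\le|v\cdot\omega|\le Q_\omega(v)^{1/2}\|\omega\|$, so that $\|\omega\|$ is bounded
below as well as above.
\end{proof}

\begin{proposition}\label{prop:bounded}
Every $\G_\beta$-invariant holomorphic function $\rho$ on $\Omint_\beta$ is bounded
on $K$.
\end{proposition}
\begin{proof}
Let $\omega\in K$ with $\|\omega\|>8$. The real vectors orthogonal to $\beta$, to
$\omega$ and to all vectors that are small for $\omega$ form a positive definite
space. By Lemma \ref{lemma:small} it has dimension at least $14$. Choose in it
orthogonal vectors $x,y$ of length $\|\omega\|/8$, and consider the disk
\[
\omega_t:=\omega+t(x+iy),\qquad |t|\le1.
\]
It lies in $\Omega_\beta$, and $\|\omega_t\|^2=(1-|t|^2/64)\|\omega\|^2$.

We claim that it lies in $K$. If $v\in\Sigma$ is small, then
$v\cdot\omega_t=v\cdot\omega$. If not, then $|v_-|>\frac14$, and so
$|v_+|^2\le\frac23+|v_-|^2\le16|v_-|^2$. Hence
\[
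|v\cdot(x+iy)|\le\tfrac18|v_+|\,\|\omega\|\le\tfrac12|v_-|\,\|\omega\|
=\tfrac12|v\cdot\omega|,
\]
and $|v\cdot\omega_t|\ge\frac12|v_-|\,\|\omega\|>1$. This proves the claim.

By the maximum principle there is a point $\omega'\in K$ on the boundary of the disk
with $|\rho(\omega')|\ge|\rho(\omega)|$. It satisfies
$\|\omega'\|^2=\frac{63}{64}\|\omega\|^2$. After finitely many such steps we arrive
in $K_0$, where $\rho$ is bounded by Lemma \ref{lemma:compact}.
\end{proof}

\section{Singular cubics and K3 surfaces of degree six}
A cubic $Y$ that is singular at $o=[1:0:\dots:0]$ has an equation
\[
F=x_0\,q(x_1,\dots,x_5)+f(x_1,\dots,x_5).
\]
Let $S\subset\PP^4$ be the scheme $q=f=0$. When $S$ is a surface, it determines $q$
up to a scalar, and $f$ up to a scalar and a multiple of $q$. So it determines the
$\GL(V)$-orbit of $F$. The first two lemmas are well known (compare
\cite{ogrady,laza} for the first and \cite[\S4.2]{hassett} for the second).

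\begin{lemma}\label{lemma:sing}
The singularities of $Y$ are simple if and only if $S$ is a surface with at most Du
Val singularities. In that case $q$ has rank at least $3$.
\end{lemma}
\begin{proof}
Either condition implies that $q$ has rank at least $3$: a simple singularity has
corank at most $2$, and a normal $(2,3)$ complete intersection surface is integral
and lies in no hyperplane. Either condition also implies that $dq$ and $df$ do not
both vanish at a point of $S$. For otherwise $Y$ would be singular along a line and
$S$ would have embedding dimension $4$ there.

The blowup $\tilde Y$ of $Y$ at $o$ is given by $sq+tf=0$ in a $\PP^1$-bundle over
$\PP^4$ with fiber coordinate $[s:t]$. Its singular points are given by
$q=f=0$ and $s\,dq+t\,df=0$, so they correspond bijectively to those of $S$. At such
a point, suppose that $dq\ne0$ (the other case is symmetric). Take $t=1$, use $q$ as
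a local coordinate, and write $f=g+qg'$ with $g$ independent of $q$. Then $S$ is the
hypersurface $g=0$ in $q=0$, and $\tilde Y$ is $q(s+g')+g=0$. So $\tilde Y$ has simple
singularities if and only if $S$ is a surface with Du Val singularities.

By the splitting lemma, $Y$ has at $o$ an equation $uv+g_o(x,y,z)=0$, with $g_o$ of
multiplicity two. The singularities of its blowup are those of the blowup of
$g_o=0$, with $uv$ added to the equation. It remains to recall that a double point of
a surface is Du Val if and only if its blowup, which is crepant, has at most Du Val
singularities \cite{durfee}.
\end{proof}

The same local equations show that $F\in T^1$ if and only if $q$ is nondegenerate and
$S$ is a smooth surface, hence a K3 surface of degree six.

\begin{lemma}\label{lemma:hodge}
If $F\in T^1$, then $P(F)=\G z$, where $z\in\DD_\beta$ is the period point of $S$ for
some identification of $H^2_{\rm prim}(S,\ZZ)$, with its form negated, with $L$.
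\end{lemma}
\begin{proof}
Here $\tilde Y$ is the blowup of $\PP^4$ along $S$. So $H^4(\tilde Y)$ contains
$H^2_{\rm prim}(S)(-1)$, with the form negated. These classes are orthogonal to all
products of divisor classes, and vanish on the smooth quadric threefold that is
contracted to $o$. They therefore come from $H^4(Y)\subset H^4(\tilde Y)$.
Specialization maps them, compatibly with the forms and the Hodge structures, to the
part $L$ of the limiting primitive cohomology that is orthogonal to the vanishing
cycle. Both lattices have rank $21$ and discriminant $6$, so this is an isomorphism.
\end{proof}

Call a point of $\DD_\beta$ or $\Omega_\beta$ \emph{generic} if no nonzero vector of
$L$ is orthogonal to it. The only vectors of $\Lambda_o^*$ orthogonal to it are then
those of $\ZZ\beta$, so it lies on no short mirror. Let $N\subset T^1$ be the set of
$F$ whose K3 surface has Picard number one, or equivalently, has a generic period
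point. By the Noether--Lefschetz theorem, $N$ is the complement in $\{\Delta=0\}$ of
countably many proper subvarieties. In particular it is dense there.

\subsection*{Injectivity}
The Torelli theorem for K3 surfaces \cite[Ch.~6, 7]{huybrechts} says that a Hodge
isometry of $H^2$ that takes an ample class to an ample class is induced by an
isomorphism.

\begin{lemma}\label{lemma:inj}
If $F,F'\in N$ and $\Pt(F)=\Pt(F')$, then $F'\in\SL(V)F$.
\end{lemma}
\begin{proof}
An element of $\G$ that takes one generic point to another preserves $\pm\beta$, and
hence $L$. So the K3 surfaces $S$ and $S'$ have Hodge isometric primitive lattices.
The only automorphisms of $L^*/L\cong\ZZ/6$ are $\pm1$. Hence this isometry or its
negative extends to an isometry of $H^2$ that respects the polarizations. So $S$ and
$S'$ are projectively equivalent, and we may assume that $F'=tF$.

Let the generic point $\omega\in\Omega_\beta$ represent $\Pt(F)$. Then
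$\g\omega=t^{-2}\omega$ for some $\g\in\G$, and $\g$ preserves $L$. As $L$ has odd
rank, it contains a $v\ne0$ with $\g v=\pm v$. From $v\cdot\omega\ne0$ we get
$t^2=\pm1$. If $t^2=-1$, then $(1+\g)L$ is orthogonal to $\omega$, so that $\g=-1$ on
$L$. This is impossible, because $\g$ fixes the class of $h/3$ in
$\Lambda_o^*/\Lambda_o$. Hence $F'=\pm F\in\SL(V)F$.
\end{proof}

\subsection*{Surjectivity}
We use two more classical theorems. First, every $z\in\DD_\beta$ is the period point
of a K3 surface with a nef line bundle $H$ of degree six, and the period map
identifies the base of the universal deformation of this pair with a neighborhood of
$z$ \cite[Ch.~6--8]{huybrechts}. Second, suppose that there is no divisor class $D$
with $D^2=0$ and $D\cdot H\in\{1,2\}$. Then by Saint-Donat \cite{sd}, $|H|$ has no
base points, the maps $\sym^kH^0(H)\to H^0(kH)$ are surjective, and the image in
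$\PP^4$ is a $(2,3)$ complete intersection with at most Du Val singularities,
obtained by contracting the curves orthogonal to $H$.

\begin{lemma}\label{lemma:surj}
Every point of $\Dint_\beta$ has a neighborhood on which there is a holomorphic map
$z\mapsto F_z\in\Tint$ such that $P(F_z)=\G z$, and $F_z\in N$ for generic $z$.
\end{lemma}
\begin{proof}
Take a K3 surface with the given period point. If it had a class $D$ as above, then
after doubling $D$ if necessary we would have $D\cdot H=2$. Then $e:=D-H/3$ is an
element of $L^*$ of norm $\frac23$ with $3e\in L$. By \eqref{eq:torsion} it is a
short root. It is orthogonal to the period point, which is excluded. So Saint-Donat's
theorem applies.

As $kH$ has no higher cohomology for $k>0$, the spaces $H^0(kH)$ form vector bundles
over the base of the universal deformation, and $|H|$ remains free of base points
nearby. The kernels of $\sym^kH^0(H)\to H^0(kH)$ for $k=2,3$ then form vector bundles
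as well. So we can choose equations $q_z,f_z$ of the image $S_z$ that depend
holomorphically on $z$. By Lemma \ref{lemma:sing}, $F_z:=x_0q_z+f_z$ lies in $\Tint$.

If $z$ is generic, then $H$ generates the Picard group. So $S_z$ is smooth, and $q_z$
is nondegenerate, since a plane in the quadric would cut out a curve of degree $3$ on
$S_z$. Thus $F_z\in N$, and $P(F_z)=\G z$ by Lemma \ref{lemma:hodge}. (The choice of
identification with $L$ does not matter: up to sign, an isometry of $L$ acts trivially
on $L^*/L$ and hence extends to an element of $\G_\beta$.) By continuity,
$P(F_z)=\G z$ for all $z$.
\end{proof}

\begin{corollary}\label{cor:bounded}
Every homogeneous $\phi\in R$ is bounded on the set of $F\in N$ for which $\Pt(F)$
lies in the image of $K$.
\end{corollary}
\begin{proof}
After replacing $\phi$ by a power, we may assume that it has degree $2k$ and that the
regular forms of weight $k$ have no common zero. Near a point of $\Dint_\beta$, choose
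such a form $a$ that does not vanish, and a family $F_z$ as in Lemma
\ref{lemma:surj}. Then
\[
\rho(\omega):=\phi(F_z)\,\frac{a(\omega)}{a(\Pt(F_z))},\qquad z=[\omega],
\]
is holomorphic. It equals $\phi(tF_z)$, where $t$ is such that $\Pt(tF_z)=\G\omega$.
So for generic $\omega$, Lemma \ref{lemma:inj} shows that $\rho(\omega)=\phi(F)$ for
every $F\in N$ with $\Pt(F)=\G\omega$. Since the generic points are dense, these local
functions glue to a $\G_\beta$-invariant holomorphic function on $\Omint_\beta$. Now
apply Proposition \ref{prop:bounded}.
\end{proof}

\section{Proof of the main theorem}

\begin{lemma}\label{lemma:disc}
The function $\Phi\circ\Pt$ is a nonzero constant multiple of $\Delta$. We have
$P(\Tint)\subset\Xint$, and pull-back along $\Pt$ embeds $A$ in $R$, doubling degrees.
\end{lemma}
\begin{proof}
The function $\Phi\circ\Pt$ extends to $T$ and is homogeneous of degree
$2\cdot96=192$. So it is a polynomial of the same degree as $\Delta$. It is nonzero
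because $P(T^\circ)$ is open, and it vanishes on $T^1$ by Lemma \ref{lemma:extend}.
This proves the first assertion.

The set $X-\Xint$ is locally the zero set of one function, and $\Phi$ vanishes on it.
So its preimage in $\Tint$ is either empty or all of the irreducible hypersurface
$\Delta=0$. It does not meet $N$, and hence is empty.

It follows that a form of weight $k$ pulls back to a holomorphic function on $\Tint$,
and so to an invariant polynomial of degree $2k$. Pull-back is injective because
$P(T^\circ)$ is open.
\end{proof}

From now on we regard $A$ as a subalgebra of $R$. Thus $A_k=0$ for $k<0$, $A_0=\CC$,
and the ideal $A_+:=\oplus_{k>0}A_k$ \emph{contains $\Delta$}.

\begin{lemma}\label{lemma:finite}
The algebra $A$ is finitely generated, and $R$ is a finite $A$-module.
\end{lemma}
\begin{proof}
Let $F_0\in T$ be a common zero of $A_+$. We claim that every homogeneous $\phi\in R$
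of positive degree vanishes at $F_0$.

The function $\theta\circ\Pt$ extends to an entire function $\Theta$ on $T$. By Lemma
\ref{lemma:theta}, its homogeneous components of positive degree lie in $A_+$. So
$\Theta=1$ on $\CC F_0$. For all $F$ near $F_0$ we therefore have $\Theta(sF)\ne0$
whenever $|s|\le1$. Take such an $F$ in $N$, and let $\omega\in\Omega_\beta$ represent
$\Pt(F)$. Since
\[
\Theta(sF)=\prod_{v\in\Sigma}\bigl(1-s^{48}(v\cdot\omega)^{-24}\bigr),
\]
we find that $|v\cdot\omega|>1$ for all $v\in\Sigma$. So $\omega\in K$, and
$|\phi(F)|\le C$, where $C$ is the bound of Corollary \ref{cor:bounded}. As
$\Delta(F_0)=0$, the point $F_0$ lies in the closure of $N$. Hence $|\phi(F_0)|\le C$.
The same bound holds for every multiple of $F_0$, which proves the claim.

The rest is Hilbert's argument. By the Nullstellensatz, finitely many homogeneous
elements of $A_+$ generate an ideal of finite codimension in $R$. By induction on the
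degree, $R$ is a finite module over the subalgebra that they generate, and hence so
is $A$.
\end{proof}

\begin{proposition}\label{prop:equal}
We have $A=R$.
\end{proposition}
\begin{proof}
The domain $A$ is normal. Indeed, its normalization is graded, and a quotient of two
forms that is integral over $A$ is a locally bounded meromorphic function on
$\Omint$, hence a form. So it suffices to show that the finite surjection
$\pi:\spec R\to\spec A$ has degree one.

The element $\Delta$ generates a prime ideal of $R$. Let $Z\subset\spec R$ be the prime
divisor that it defines. Because $\Delta\in A$, we have $\pi^{-1}\pi(Z)=Z$, and the
ramification index of $\pi$ along $Z$ is one. So the degree of $\pi$ is that of
$Z\to\pi(Z)$. The image of $N$ in $Z$ contains the complement of countably many proper
subvarieties, and hence a very general fiber of $Z\to\pi(Z)$. By Theorem \ref{thm:bb}
and Lemma \ref{lemma:inj}, $\pi$ is injective on that image. So the degree is one.
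\end{proof}

To pass from invariants to orbits we need the following fact, due to Yokoyama
\cite{yokoyama} and Laza \cite{laza}. A direct proof is given in Section
\ref{sect:stable}.

\begin{proposition}[Stability property]\label{prop:stable}
Every $F\in\Tint$ is stable for $\SL(V)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The isomorphism of algebras is Proposition \ref{prop:equal}. By Proposition
\ref{prop:stable}, the orbit space $\SL(V)\bs\Tint$ is an open subset of $\spec R$.
Evaluation of forms gives a holomorphic map
\[
j:\G\bs\Omint\to\spec A=\spec R,
\]
which is injective by Theorem \ref{thm:bb}. By construction $j\circ\Pt$ is the
inclusion of $\SL(V)\bs\Tint$.

We check that $\Pt$ maps onto $\G\bs\Omint$. Let $\omega\in\Omint$. If
$\Phi(\omega)\ne0$, then $\Delta$ does not vanish at $j(\G\omega)$. So this point is the
orbit of some $F\in T^\circ$, and $\Pt(F)=\G\omega$ because $j$ is injective. If
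$\Phi(\omega)=0$, then $\omega$ lies on the mirror of a long root, and $\G\omega$ is in
the image by Lemma \ref{lemma:surj}.

Thus $\Pt:\SL(V)\bs\Tint\to\G\bs\Omint$ is an isomorphism of cones, with inverse $j$,
and it is homogeneous of degree $-2$. Dividing by $\CC^\times$, we see that
$P:\Mint\to\Xint$ is an isomorphism under which the automorphic line bundle corresponds
to $\Ocal_{\Mint}(2)$. It is algebraic, since the regular forms pull back to
polynomials. Finally, it is the restriction of the isomorphism
$\proj R\cong\proj A=\Xint^{bb}$.
\end{proof}

By Lemma \ref{lemma:disc}, the smooth cubics correspond exactly to the complement of
all the mirrors.

\begin{remark}\label{rem:bb}
In \cite[\S7]{arr} the compactification of $\Xint$ is constructed geometrically, as a
normal projective variety on which a power of the automorphic bundle extends to an
ample line bundle. It agrees with $\proj A$ because its boundary has codimension at
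least two, and this too follows from Lemma \ref{lemma:small}. A boundary stratum is a
quotient of a subset of $\PP(\Lambda_o\otimes\CC/W^\perp)$, where $W$ is spanned by
finitely many short roots and isotropic lattice vectors, all orthogonal to one negative
semidefinite plane. Choose an orthogonal basis of that plane. Complete its isotropic
members $e_i$ to hyperbolic pairs $(e_i,e_i')$, orthogonal to each other and to the
remaining member, if any, and replace $e_i$ by $te_i-e_i'/t$. For large $t$ the
generators of $W$ are small for the resulting negative definite plane. So
$\dim W\le5$, and the stratum has dimension at most $4$.
\end{remark}

\section{Proof of the stability property \ref{prop:stable}}\label{sect:stable}
We use inversion of adjunction in the following form \cite[Thm.~5.50]{km}. Let $M$ be a
normal Gorenstein variety and $M'\subset M$ a normal Cartier divisor with klt
singularities. Let $B$ be an effective $\QQ$-Cartier divisor that does not contain $M'$.
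If $(M',B|_{M'})$ is log canonical, then $(M,M'+B)$ is log canonical near $M'$.

Smooth cubics are stable \cite[Prop.~4.2]{git}. Suppose that $F\in\Tint$ is singular and
not stable. By the Hilbert--Mumford criterion there are coordinates $x_i$ with integer
weights $a_i$, of sum zero and not all zero, such that $w(F)\ge0$. Here $w$ denotes the
least weight of a monomial that occurs. This condition involves only the filtration of
$V^*$ by weight. We may therefore choose the coordinates so that a singular point is a
coordinate point, and write $F=x_0q+f$. Then $w(q)\ge-a_0=a_1+\dots+a_5$ and $w(f)\ge0$.
If $a_1,\dots,a_5$ were all equal to $c$, this would give $2c\ge5c$ and $3c\ge0$, and all
weights would vanish. So they are not all equal, and
\begin{equation}\label{eq:weights}
w(q)+w(f)\ge m:=a_1+\dots+a_5.
\end{equation}
From here on we use only \eqref{eq:weights}. It is unaffected by adding a constant to
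$a_1,\dots,a_5$, so we may assume that $0=a_1\le\dots\le a_5$ and $a_5>0$. Let
$\Pi\subset\PP^4$ be the linear subspace on which the coordinates of positive weight
vanish.

\begin{lemma}\label{lemma:meets}
Such weights can be chosen so that $\Pi$ meets $S$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma:sing}, the matrix of $q$ has a nonzero $3\times3$ minor. A nonzero
term of that minor gives $3w(q)\le2m$. So $w(f)>0$, and $f$ vanishes on $\Pi$. We are
done unless $q$ has no zero on $\Pi$. In that case $\Pi$ is a point, so that $a_2>0$, and
$w(q)=0$. Now pass to the weights $(0,0,a_3-a_2,a_4-a_2,a_5-a_2)$. This lowers $m$ by
$4a_2$ and $w(f)$ by at most $3a_2$, and leaves $w(q)=0$. So \eqref{eq:weights} holds
strictly, and in particular the new weights are not all zero. The new $\Pi$ contains a
line, and hence meets $S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
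Let $D_q$, $D_f$ and $B$ be the divisors of $q$, $f$ and $x_5$ in $\PP^4$. By Lemma
\ref{lemma:sing}, both $S$ and the quadric $D_q$ are normal with klt singularities. So
$(S,\epsilon B|_S)$ is log canonical for small rational $\epsilon>0$. Apply inversion of
adjunction to $S\subset D_q$ and then to $D_q\subset\PP^4$. We find that
$(\PP^4,D_q+D_f+\epsilon B)$ is log canonical on a Zariski neighborhood of $S$. By Lemma
\ref{lemma:meets}, this neighborhood contains the generic point of $\Pi$. But on the
chart $x_1=1$, the monomial valuation with weights $a_2,\dots,a_5$ has center $\Pi$, and
by \eqref{eq:weights} its log discrepancy for this pair is
\[
m-w(q)-w(f)-\epsilon a_5<0.
\]
This is a contradiction.
\end{proof}

\end{document}
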